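# A short proof that compound LDGM/LDPC codes achieve the Wyner–Ziv and Gelfand–Pinsker bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martinian and Wainwright showed that compound LDGM/LDPC codes of finite degree achieve the binary rate-distortion, channel capacity, Wyner–Ziv and Gelfand–Pinsker bounds under optimal encoding and decoding. We derive all four results from one inequality. Once a typical LDPC matrix is fixed, no nonzero vector is more likely to be a codeword than in a fully random linear code, up to a factor $1+o(1)$. The proof is self-contained and uses only counting and the inequalities of Markov and Chebyshev. The degrees are explicit and depend on neither the block length nor the gap to the bound.

## 1. Previous work and what is new

The theorem we reprove is that of Martinian and Wainwright [1]. Their proof has three separate parts.

- **Source coding** [2], refined in [3]. A large-deviation bound on codeword overlaps is combined with the LDPC weight enumerator of Litsyn and Shevelev [5] and an analysis of derivatives. This gives an inverse-polynomial probability of success, which a martingale argument then amplifies.
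- **Channel coding** [1]. A second exponent is analysed on three intervals, using facts about the enumerator and a Taylor expansion.
- **Side information** [1]. The codes are nested. For the claim that the Wyner–Ziv quantization error may be treated as independent noise, the reader is referred to [6].

The fullest account I know is the long version [4], which also proves the source and channel theorems separately.

Hsu and Anastasopoulos [7] proved a channel coding theorem with gap-independent degrees for a similar ensemble. Kasai [8] recently proved one for MacKay–Neal codes with small fixed degrees. These results concern channel coding only. Muramatsu and Miyake [9] derived both side-information theorems, over general alphabets, from a single "hash property". Their matrices have degrees that grow logarithmically with the block length.

**What is new** is a short proof that the constant-degree compound ensemble satisfies an inequality of the hash-property type (Lemma 2), and hence a short proof of the whole theorem of [1]. There are three simplifications.

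1. Erasing one column of an array gives the weight-distribution bound for both nested LDPC codes at once. No enumerator formula is needed and no exponent is optimized.
2. After conditioning on the LDPC matrix, the loss against a random code is only $1+o(1)$. Chebyshev's inequality, set aside as too weak in [2], then proves the source theorem. The overlap analysis and the martingale disappear, and the same estimate proves the channel theorem.
3. A one-line bound on the law of the quantization error handles its dependence on the code.

Several ingredients are known. Linear minimum distance is due to Gallager [10]. The enumerator bound behind Lemma 1(ii) is stated without proof, for a single regular code, in [1]. Lemma 3 is the standard moment argument, in the role it plays in [9]. Dominating self-noise by a code-independent law is an idea used for lattices by Erez and Zamir [11]. All the forms we need are proved below.

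## 2. The codes and the theorem

Vectors are over $\mathbb F_2$ and $|x|$ is Hamming weight. We write $h$ for the binary entropy in bits, and $D*p=D(1-p)+p(1-D)$.

### The ensemble

Fix degrees $3\le a<b$ and $d$, with $b$ and $d$ even. In [1] these are $\gamma_v,\gamma_c,\gamma_t$. Let $b$ divide $m$, and put $k=am/b$.

- $H$ is a $k\times m$ matrix from Gallager's $(a,b)$-regular ensemble. It is a stack of $a$ independent *layers*. Each layer arranges the $m$ coordinates uniformly at random in an $(m/b)\times b$ array and computes the parity of each row.
- $G$ is an $m\times n$ matrix, independent of $H$. Its columns are independent uniform vectors of weight $d$.

Let $H_1$ consist of the first $k_1$ rows of $H$, and $H_2$ of the remaining rows. We require $3m/b\le k_1\le k$, so that $H_1$ contains three whole layers. Define
$$
L_1=\{z: H_1z=0,\ z_1=0\},\qquad L_2=\{z: Hz=0,\ z_1=0\},\qquad C_i=\{zG: z\in L_i\}.
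$$
Thus $C_2\subseteq C_1\subseteq\mathbb F_2^n$. Setting the first coordinate $z_1$ to zero loses no codewords, because both $H$ and $G$ annihilate the all-ones vector $\mathbf 1$.

### The schemes

Let $S$ be uniform on $\mathbb F_2^n$, and let $V$ have i.i.d. Bernoulli($p$) entries. They are independent of each other and of the code. We use the nested schemes of [1], with ties broken by any fixed rule.

**Wyner–Ziv.** The encoder finds $z\in L_1$ minimizing $|S+zG|$ and sends $H_2z$. The decoder knows $Y=S+V$. It finds $z'\in L_1$ minimizing $|Y+z'G|$ subject to $H_2z'=H_2z$, and outputs $z'G$.

**Gelfand–Pinsker.** The messages are the elements $\mu$ of $H_2L_1$. The encoder knows the host $S$, and finds $z\in L_1$ minimizing $|S+zG|$ subject to $H_2z=\mu$. It sends $U=S+zG$ if this has weight at most $wn$, and $U=0$ otherwise. The decoder receives $Y=U+S+V$, finds $z'\in L_1$ minimizing $|Y+z'G|$, and outputs $H_2z'$.

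**Theorem.** *Fix $r\in(0,1)$ and degrees as above with*
$$
d\ \ge\ 2+(11b)^3\ln(4/r). \tag{1}
$$
*Let $n\to\infty$ with*
$$
\frac{m-k_1}{n}\to R_1,\qquad \frac{m-k}{n}\to R_2,\qquad r<R_2\le R_1<1 .
$$
*Then, in probability, the rate of $C_i$ tends to $R_i$ and the rates of both schemes tend to $R_1-R_2$. For fixed $D,p,w\in[0,\frac12]$, the following hold, with probabilities averaged over $(H,G)$.*

**(a) Source coding.** *If $R_i>1-h(D)$, then $S$ is within distance $Dn$ of $C_i$ with probability $1-o(1)$.*

**(b) Channel coding.** *If $R_i<1-h(p)$, then maximum-likelihood decoding of $C_i$ on the BSC($p$) has maximal error probability $o(1)$.*

**(c) Gelfand–Pinsker.** *If $R_1<1-h(p)$ and $R_2>1-h(w)$, then the scheme has maximal error probability $o(1)$.*

**(d) Wyner–Ziv.** *If $R_1>1-h(D)$ and $R_2<1-h(D*p)$, then the decoder's output is within distance $Dn$ of $S$ with probability $1-o(1)$.*

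Section 5 chooses the parameters and reads off the statements of [1].

We use the following textbook estimates:
$$
\Big(\frac mj\Big)^j\le\binom mj\le\Big(\frac{em}j\Big)^j,\qquad
\frac{2^{mh(j/m)}}{m+1}\le\binom mj\le 2^{mh(j/m)},
$$
$$
\sum_{j\le\omega m}\binom mj\le2^{mh(\omega)}\quad(\omega\le\tfrac12),\qquad
1-h(\omega)\ge\frac{(1-2\omega)^2}{2\ln2}.
$$

Note that $m=\Theta(n)$. In the proof we may take each column of $G$ to be the sum of $d$ independent uniform unit vectors. Indeed, no column repeats an index with probability at least $(1-d^2/m)^n$, which is bounded away from zero. Conditioning on this event gives the original ensemble and multiplies failure probabilities by at most a constant.

## 3. The key inequality

Let $L$ be $L_1$ or $L_2$, and let $\kappa$ be $m-k_1$ or $m-k$ accordingly. The *bias* of $z\in\mathbb F_2^m$ is $\theta(z)=1-2|z|/m$. Put $\nu=\frac12(11b)^{-3}$.

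**Lemma 1.** *With probability $1-o(1)$ over $H$, for both choices of $L$:*

*(i) every nonzero $z\in L$ has $|\theta(z)|\le1-2\nu$;*

*(ii) for every $\theta$, at most $m^{a+2}\,2^\kappa e^{-rn\theta^2/2}$ words of $L$ have bias $\theta$.*

*Proof.* A layer turns a fixed word of weight $j$ into a uniformly random array of weight $j$. So in both parts we count arrays.

(i) If all row parities vanish, then $j$ is even and the ones lie within some $j/2$ rows. For $0<j\le\nu m$, the number of such arrays is at most
$$
\binom{m/b}{j/2}\binom{bj/2}{j}\le\Big(\frac{e^3bm}{2j}\Big)^{j/2}\le\Big(\frac{11bm}{j}\Big)^{j/2}.
$$
The expected number of words of weight $j$ that satisfy three layers is therefore at most
$$
\binom mj^{-2}\Big(\frac{11bm}{j}\Big)^{3j/2}\le\Big(\frac{(11b)^3j}{m}\Big)^{j/2}.
$$
This is at most $2^{-j/2}$, and it tends to zero for each fixed $j$. Hence its sum over $0<j\le\nu m$ tends to zero. So with probability $1-o(1)$, every nonzero word of $\ker H_1$ has weight above $\nu m$. Apply this to $z$ and to $z+\mathbf 1$, which is nonzero because $z_1=0$.

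(ii) We claim that at most $b\,2^{(m-m/b)h(\omega)}$ arrays of weight $\omega m$ have any prescribed row parities. Complementing an array preserves its row parities, so assume $\omega\le\frac12$. Erase a heaviest column. Among the remaining $m-m/b$ entries, the fraction of ones is at most $\omega$. These entries and the index of the erased column determine the array, since the parities restore that column. This proves the claim.

Divide by $\binom m{\omega m}$ and multiply over the $a$ layers. For every $z$ of weight $\omega m$ and every $s$, we get
$$
\Pr(Hz=s)\le (b(m+1))^a\,2^{-kh(\omega)}.
$$
For $z\in L$, the syndrome $Hz$ lies in a fixed set of size $2^{\kappa-(m-k)}$. So the expected number of words of $L$ with bias $\theta=1-2\omega$ is at most
$$
(b(m+1))^a\,2^{\kappa-(m-k)(1-h(\omega))}\le (b(m+1))^a\,2^\kappa e^{-rn\theta^2/2},
$$
since $m-k\ge rn$ for large $n$. By Markov's inequality and a union bound over the $m+1$ weights, (ii) fails with probability $O(1/m)$. ∎

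**From now on, fix an $H$ with these properties.** Counting constraints gives $|L|\ge2^{\kappa-1}$, and summing (ii) gives $|L|\le(m+1)m^{a+2}2^\kappa$. Therefore
$$
|L_i|=2^{nR_i+o(n)}. \tag{2}
$$
All error terms below are uniform over such $H$.

**Lemma 2 (key inequality).** *There is a sequence $\varepsilon_n\to0$ such that, for every $x\in\mathbb F_2^n$,*
$$
\sum_{z\in L\setminus\{0\}}\Pr(zG=x)\le(1+\varepsilon_n)\,\frac{|L|}{2^n}.
$$

*Proof.* If $z$ has bias $\theta$, the entries of $zG$ are independent, and each is zero with probability $(1+\theta^d)/2$. As $d$ is even,
$$
\Pr(zG=x)\le2^{-n}(1+\theta^d)^n\le2^{-n}e^{n\theta^d}.
$$
It remains to sum $e^{n\theta^d}$ over the nonzero words of $L$.

If $|\theta|\le n^{-1/3}$, then $n\theta^d\le n^{-1/3}$ because $d\ge4$. These words contribute at most $(1+o(1))|L|$.

For the other words, (i) and (1) give $\theta^d\le(1-2\nu)^{d-2}\theta^2\le r\theta^2/4$. By (ii), they contribute at most
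$$
\sum_{|\theta|>n^{-1/3}}m^{a+2}\,2^\kappa e^{-rn\theta^2/4}\le(m+1)m^{a+2}\,2^\kappa e^{-rn^{1/3}/4}=o(|L|).\qquad∎
$$

## 4. Proof of the theorem

Let $B\subseteq\mathbb F_2^n$ be nonempty. Given $G$, call a vector $y$ *confusable for $(L,B)$* if $y+uG\in B$ for some nonzero $u\in L$.

**Lemma 3.** *Put $\lambda=|L||B|2^{-n}$.*

- **Packing.** *Each fixed $y$ is confusable with probability at most $(1+\varepsilon_n)\lambda$.*
- **Covering.** *The probability that no $z\in L$ satisfies $S+zG\in B$ is at most $\varepsilon_n+1/\lambda$.*

*Proof.* Summing Lemma 2 over $x\in y+B$ gives
$$
\sum_{u\in L\setminus\{0\}}\Pr(y+uG\in B)\le(1+\varepsilon_n)\lambda. \tag{3}
$$
This proves the packing bound.

For covering, let $N$ count the $z\in L$ with $S+zG\in B$. For each $z$, the vector $S+zG$ is uniform and independent of $G$. Hence $\mathbb EN=\lambda$. Writing pairs of distinct words as $(z,z+u)$ and using (3), we also have
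$$
\mathbb E[N(N-1)]=\frac{|L|}{2^n}\sum_{y\in B}\ \sum_{u\in L\setminus\{0\}}\Pr(y+uG\in B)\le(1+\varepsilon_n)\lambda^2 .
$$
By Chebyshev's inequality, $\Pr(N=0)\le\operatorname{Var}(N)/\lambda^2\le\varepsilon_n+1/\lambda$. ∎

For $0\le t\le\frac12$, let $B_t=\{x:|x|\le tn\}$. By (2), the value of $\lambda$ for $(L_i,B_t)$ is
$$
\lambda_i(t)=2^{n(R_i-1+h(t))+o(n)}.
$$

**Rates.** Since $R_i<1$, packing with $y=0$ and $B=\{0\}$ shows that $z\mapsto zG$ is injective on $L_i$ with probability $1-o(1)$. So the rate of $C_i$ tends to $R_i$. The Wyner–Ziv encoder sends $k-k_1$ bits, and the Gelfand–Pinsker scheme has $|L_1|/|L_2|$ messages. Both rates tend to $R_1-R_2$.

**(a)** We have $\lambda_i(D)\to\infty$. Apply covering.

**(b)** Choose $q\in(p,\frac12)$ with $R_i<1-h(q)$, so that $\lambda_i(q)\to0$. By the law of large numbers and packing, with probability $1-o(1)$ the noise $V$ lies in $B_q$ and is not confusable for $(L_i,B_q)$. In that case minimum-distance decoding recovers $z$ from $zG+V$, whichever $z\in L_i$ was sent.

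**(c)** For a message $\mu$, the encoder searches a coset $z_\mu+L_2$. Given $G$, the vector $S+z_\mu G$ is uniform. So the probability that the encoder finds no input of weight at most $wn$ is the same for every $\mu$. Its average over $G$ is $o(1)$, by (a) for $C_2$. When the encoder succeeds, $Y=zG+V$, and the decoder recovers $z$ by the proof of (b) for $C_1$. It therefore recovers $\mu=H_2z$.

**(d)** Choose $q\in(D*p,\frac12)$ with $\gamma:=1-h(q)-R_2>0$. Since $1-h(D)<R_1<1$, we can choose $t\in(0,D]$ with $0<R_1-1+h(t)<\gamma$. Then
$$
\lambda_1(t)\to\infty,\qquad \lambda_1(t)\lambda_2(q)\to0 .
$$
Let $z$ be the encoder's choice, and let $\Delta=S+zG$ be the quantization error. The decoder searches $z+L_2$, and $Y+zG=\Delta+V$. So it outputs $zG$, at distance at most $Dn$ from $S$, provided that:

1. $\Delta\in B_t$;
2. $\Delta+V\in B_q$;
3. $\Delta+V$ is not confusable for $(L_2,B_q)$.

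Condition 1 holds with probability $1-o(1)$ by covering. Given any value of $\Delta$ in $B_t$, the weight $|\Delta+V|$ has mean at most $(D*p)n$ and variance at most $n/4$. So condition 2 also holds with probability $1-o(1)$.

For condition 3 we must allow for the dependence of $\Delta$ on $G$. The event $\Delta=x$ forces $S\in x+C_1$. Hence, for every $G$ and $x$,
$$
\Pr(\Delta=x\mid G)\le|L_1|\,2^{-n}.
$$
Let $f(G,x)$ be the probability over $V$ that $x+V$ is confusable. Packing gives $\mathbb E_Gf(G,x)\le(1+\varepsilon_n)\lambda_2(q)$. Since $V$ is independent of $(G,S)$,
$$
\begin{aligned}
\Pr(\Delta\in B_t,\ \Delta+V\text{ confusable})
&=\mathbb E_G\sum_{x\in B_t}\Pr(\Delta=x\mid G)\,f(G,x)\\
&\le\frac{|L_1|}{2^n}\sum_{x\in B_t}\mathbb E_Gf(G,x)\\
&\le(1+\varepsilon_n)\,\lambda_1(t)\,\lambda_2(q)\ \longrightarrow\ 0 .
\end{aligned}
$$

Finally, the matrices $H$ excluded by Lemma 1 add $o(1)$ to each failure probability. ∎

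## 5. Reaching the bounds with fixed degrees

Given $r\in(0,1)$, take an even $b\ge3+1/r$, put $a=b-1$, and take an even $d$ satisfying (1). For any rates $r<R_2\le R_1<1$, set
$$
m=b\lfloor R_2n\rfloor,\qquad k_1=m-\lfloor R_1n\rfloor .
$$
Then $m-k=\lfloor R_2n\rfloor$ and $k_1\le k$. Also $k_1\ge3m/b$ for large $n$, because $(b-3)R_2>1$. Thus **one degree triple serves every pair of rates above $r$**. When only one code is needed, we may take $k_1=k$ and any admissible $(a,b)$, such as $(3,6)$.

By Markov's inequality, a $1-o(1)$ fraction of the pairs $(H,G)$ satisfy any finite set of the theorem's conclusions simultaneously. In particular, deterministic codes exist. Applying (a) or (d) with a slightly smaller $D$ makes the expected distortion at most $D$ as well.

We now obtain the results of [1]. In each row below, fix $r$ as shown, which fixes the degrees. Then let the rates approach their limits.

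| Problem | Fix $r$ below | Rates | Limiting rate |
|---|---|---|---|
| Source, $0<D<\frac12$ | $1-h(D)$ | $R_1=R_2\downarrow1-h(D)$ | $1-h(D)$ |
| Channel, $0\le p<\frac12$ | $1-h(p)$ | $R_1=R_2\uparrow1-h(p)$ | $1-h(p)$ |
| Gelfand–Pinsker, $0\le p<w<\frac12$ | $1-h(w)$ | $R_1\uparrow1-h(p)$, $R_2\downarrow1-h(w)$ | $h(w)-h(p)$ |
| Wyner–Ziv, $0<D<p<\frac12$ | $1-h(p*p)$ | $R_1\downarrow1-h(D)$, $R_2\uparrow1-h(D*p)$ | $h(D*p)-h(D)$ |

The first two rows are Theorems 1 and 2 of [1]. In every row, a diagonal choice gives a single sequence of codes with fixed degrees, vanishing failure probability, and rate converging to the stated limit.

**The envelopes.** The Wyner–Ziv bound is the lower convex envelope of $h(D*p)-h(D)$ and the point $(p,0)$ [12]. The Gelfand–Pinsker bound is the upper concave envelope of $h(w)-h(p)$ and the point $(0,0)$ [13]. These two points need no code: the Wyner–Ziv decoder outputs $Y$, and the Gelfand–Pinsker encoder sends $0$. Time-sharing gives both envelopes, as in [1].

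**The endpoints.** For source coding, $D=0$ and $D=\frac12$ need no coding. For Wyner–Ziv, our $r$ does not depend on $D$, so the limit $D\to0$ uses the same degrees, and the case $p=\frac12$ is ordinary source coding. For Gelfand–Pinsker with $w=\frac12$, use a codeword $c$ from (b) on the first $(1-\delta)n$ positions, for arbitrarily small $\delta>0$. Send $S+c$ there and $0$ elsewhere. This cancels the host and meets the weight constraint with probability $1-o(1)$. If it does not, send $0$.

**Scope.** As in [1], encoding and decoding are optimal and are not claimed to be efficient. Also as in [1], the rows of $G$ have approximately Poisson weights with bounded mean. The constant in (1) is not optimized, and we make no claim about the numerical example $d=4$ in [1]. The proof works for any even $d\ge4$ with $(1-2\nu)^{d-2}\le r/4$, where $\nu$ is any constant for which Lemma 1(i) holds.
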